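\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[british]{babel}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\bN}{\mathbb{N}}

\title{Euler tours in hypergraphs without designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Glock, Joos, K\"uhn and Osthus that a large quasirandom $k$-uniform hypergraph has a tight Euler tour if its vertex degrees are divisible by~$k$, and hence of the Chung--Diaconis--Graham conjecture on universal cycles. The proof uses no hypergraph decomposition theorem and no absorbers. It needs only that any four $(k-1)$-sets have linearly many common neighbours.
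\end{abstract}

\maketitle

\section{Introduction}

One of the first facts one learns in graph theory is that a connected graph with even degrees has an Euler tour. Its directed version is just as easy: if a digraph is weakly connected and each vertex has equal in- and outdegree, then some closed directed walk uses each arc exactly once.

The known results on tight Euler tours in hypergraphs lie much deeper, as they rest on the existence of designs. The purpose of this paper is to derive the basic such result directly from the statement about digraphs.

\subsection{Universal cycles}
Write $[n]:=\{1,\dots,n\}$. A \emph{universal cycle} for the $k$-subsets of $[n]$ is a cyclic sequence of length $\binom nk$ in which each of these subsets occupies $k$ consecutive places, in some order, exactly once. Each occurrence of an element accounts for $k$ of the $\binom{n-1}{k-1}$ subsets that contain it. Chung, Diaconis and Graham proposed that, for large $n$, the resulting divisibility condition is the only obstruction.

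\begin{conj}[Chung, Diaconis, Graham~\cite{CDG}]\label{conj:CDG}
If $n$ is large enough in terms of $k$, and $k$ divides $\binom{n-1}{k-1}$, then the $k$-subsets of $[n]$ have a universal cycle.
\end{conj}

Early work dealt with small values of $k$~\cite{Hurlbert,Jackson} and with approximate versions~\cite{CHHM,DL}. The conjecture was settled by Glock, Joos, K\"uhn and Osthus~\cite{GJKO}, as a special case of Theorem~\ref{thm:typical} below.

\subsection{Tight Euler tours in typical hypergraphs}
Let $G$ be a $k$-graph, that is, a $k$-uniform hypergraph, on $n$ vertices. A \emph{tight Euler tour} of $G$ is a cyclic sequence of vertices in which any $k$ consecutive terms form an edge, and each edge arises exactly once in this way. Universal cycles are thus the tight Euler tours of complete $k$-graphs. The \emph{neighbours} of a $(k-1)$-set $S$ are the vertices $v$ for which $S\cup\{v\}$ is an edge. We call $G$ \emph{$(c,h,p)$-typical} if, for each $m\le h$, any $m$ distinct $(k-1)$-sets have between $(1-c)p^mn$ and $(1+c)p^mn$ common neighbours.

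\begin{theorem}[Glock, Joos, K\"uhn, Osthus~\cite{GJKO}]\label{thm:typical}
Given $k\in\bN$ and $p\in(0,1]$, there are $c>0$ and $h,n_0\in\bN$ such that every $(c,h,p)$-typical $k$-graph with at least $n_0$ vertices, whose vertex degrees are all divisible by $k$, has a tight Euler tour.
\end{theorem}

The proof in~\cite{GJKO} uses a self-avoiding random walk to visit every ordered $(k-1)$-set, splits the remaining edges into tight cycles, and splices these into the walk. Nearly all of the difficulty lies in the second step, which is an application of the $F$-design theorem of Glock, K\"uhn, Lo and Osthus~\cite{GKLO}. We prove the following statement from scratch.

\begin{theorem}\label{thm:main}
Given $k\ge2$ and $\gamma>0$, there is $n_0\in\bN$ with the following property. Let $G$ be a $k$-graph on $n\ge n_0$ vertices in which any four $(k-1)$-sets, not necessarily distinct, have at least $\gamma n$ common neighbours. If all vertex degrees are divisible by~$k$, then $G$ has a tight Euler tour.
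\end{theorem}

Taking $\gamma=p^4/2$ gives Theorem~\ref{thm:typical}, with $c=1/2$ and $h=4$. (For $k=1$, any list of the edges is a tour.) Besides the directed Euler theorem, we use only Hoeffding's inequality and K\H{o}nig's theorem on regular bipartite multigraphs.

Here is the idea. Once the vertices of each edge have been put in order, an edge $v_1\dots v_k$ becomes an arc from $v_1\dots v_{k-1}$ to $v_2\dots v_k$. It suffices to choose the orders so that this digraph is connected and has equal in- and outdegrees. Random orders nearly achieve this, and we remove the error in $k-1$ rounds. After round $j$, the number of edges in which a given $j$-tuple occupies $j$ given consecutive positions will not depend on these positions. All corrections are made by one kind of switch. For $k=3$ and $j=2$, it reorders four edges as follows:
\[
xuz\to uxz,\qquad uxz'\to xuz',\qquad uyz\to yuz,\qquad yuz'\to uyz'.
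\]
The initial pairs are merely permuted, whereas the final pairs gain $xz$ and $yz'$ and lose $xz'$ and $yz$. The error at the start of a round is a sum of such `squares', and each square can be realised with many choices of~$u$. So a greedy choice of switches completes the round.

\subsection{Related research and open questions}
The passage from cyclic sequences to Euler tours of a digraph of overlaps goes back to de Bruijn~\cite{deBruijn} and Good~\cite{Good}. As pointed out in~\cite{CDG}, it does not apply directly to subsets, since a set can be written in many orders. For us, this freedom is the main resource. Orderings of the edges of a hypergraph that satisfy other balance conditions were studied by Caro, West and Yuster~\cite{CWY}.

The work closest to ours, apart from~\cite{GJKO}, concerns $k$-graphs in which every $(k-1)$-set has at least $(2/3+o(1))n$ neighbours. That these have a tight Euler tour, subject to divisibility, was shown by Piga and Sanhueza-Matamala~\cite{PS} for $k=3$ and by Lo, Piga and Sanhueza-Matamala~\cite{LPS} for all~$k$. Both papers construct cycle decompositions by iterative absorption, and the second again invokes~\cite{GKLO}. Their absorbers are built by attaching gadgets that cancel the loose ends of a family of trails. Our switches serve a similar purpose, but they only reorder edges.

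Shorter proofs of the existence of designs are now available~\cite{DP,KeevashShort}, though they remain substantial. We use no result from this area, but we borrow two of its ideas: setting aside sparse random sets of edges for later corrections, and writing an error as a well-spread sum of small signed configurations (see~\cite{Keevash,KeevashShort}). Our squares are the familiar $2\times2$ moves on tables with fixed margins~\cite{DS}, and are analogous to the signed octahedra in the theory of integral designs~\cite{GJ,Wilson}.

Theorem~\ref{thm:main} applies if every $(k-1)$-set has at least $(3/4+\eps)n$ neighbours, which falls short of~\cite{LPS}. A positive answer to the following question would close this gap.

\begin{question}
Can a switching argument prove Theorem~\ref{thm:main} with `three' in place of `four'?
\end{question}

One cannot go down to two, since~\cite{PS} gives $3$-graphs with degrees divisible by $3$ and no tight Euler tour in which every pair has at least $2n/3-5$ neighbours.

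\section{Proof}

Let $G$ be as in Theorem~\ref{thm:main}, with vertex set $V$ and with $n=|V|$ sufficiently large. Constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $k$ and~$\gamma$.

A \emph{$j$-word} is a sequence of $j$ distinct vertices. In set-theoretic expressions a word stands for its set of letters, and $d(t)$ is the number of edges containing~$t$. We consider formal integer combinations $f=\sum_t f(t)\,t$ of $j$-words, and extend concatenation to them by distributivity. Let $Lf$ and $Rf$ be the combinations obtained by deleting, respectively, the last and the first letter of each word. We call $f$ \emph{null} if $Lf=Rf=0$. For $j=1$, this says that the coefficients of $f$ sum to zero.

An \emph{orientation} $\sigma$ assigns to each edge $e$ a $k$-word $\sigma(e)=\sigma(e)_1\dots\sigma(e)_k$ whose letters are the vertices of~$e$. For $j\in[k-1]$ and $i\in[k-j+1]$, put
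\[
W_{i,j}(\sigma):=\sum_{e\in E(G)}\sigma(e)_i\dots\sigma(e)_{i+j-1}.
\]
The coefficient of $t$ here counts the edges in which $t$ appears starting at position~$i$. We say that $\sigma$ is \emph{$j$-balanced} if $W_{i,j}(\sigma)$ does not depend on~$i$. Our main task is to find a $(k-1)$-balanced orientation.

\subsection{Squares and switches}
For $j\ge2$, a \emph{square} is a combination
\[
(x-y)\,w\,(z-z')=xwz-xwz'-ywz+ywz',
\]
where $w$ is a $(j-2)$-word and $x,y,z,z'$ are distinct vertices outside~$w$. For $j=1$, a square is a difference $x-y$ of distinct vertices. Every square is null, and its words have distinct sets of letters. We first show that every null combination is a sum of squares in which no word is overused.

\begin{lemma}\label{lem:squares}
Let $j\in[k-1]$ and $D\in\bN$. Let $f$ be a null combination of $j$-words with $|f(t)|\le D$ for all~$t$. Then $f$ is the sum of a list of squares, repetitions allowed, such that each word appears in at most $13D$ members of the list.
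\end{lemma}

\begin{proof}
If $j=1$, split $f$ into terms with coefficient $\pm1$ and pair the positive terms with the negative ones. So let $j\ge2$. For each $(j-2)$-word $w$, the part of $f$ supported on words of the form $xwz$ is itself null. We may therefore assume that $f$ is supported on such words for a single~$w$. Put $U:=V\setminus w$.

Since $Lf=0$, we can pair positive with negative terms separately for each first letter. This gives
\[
f=\sum_{a\in A}x_a\,w\,(z_a-z_a'),
\]
where $x_a,z_a,z_a'\in U$ are distinct for each $a$, and each word $t$ appears in exactly $|f(t)|$ summands. Regard $a$ as an arc from $z_a'$ to~$z_a$. Since $Rf=0$, each vertex of the resulting multidigraph on $U$ has equal in- and outdegree, and these are at most $D|U|$. Add loops until all of them equal $D|U|$. By K\H{o}nig's theorem~\cite{Konig}, a regular bipartite multigraph decomposes into perfect matchings. Apply this to the bipartite multigraph joining the tail of each arc to its head, and discard the loops. We obtain a partition of $A$ into $D|U|$ possibly empty classes, each a union of vertex-disjoint directed cycles.

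Assign a vertex $y\in U$ to each class, using every vertex $D$ times, and fix a cyclic order on~$U$. Consider a class $C$ and its vertex~$y$, and note that $\sum_{a\in C}(z_a-z_a')=0$. If no arc of $C$ is incident with $y$, then
\[
\sum_{a\in C}x_a\,w\,(z_a-z_a')=\sum_{a\in C}(x_a-y)\,w\,(z_a-z_a').
\]
Otherwise, $C$ has exactly two arcs at $y$, say from $z'$ to $y$ and from $y$ to~$z$. Choose $y'\notin\{z,z'\}$ among the three vertices that follow $y$ in the cyclic order. Put $y_a:=y'$ for these two arcs, and $y_a:=y$ for the other arcs of~$C$. The differences $z_a-z_a'$ sum to $z-z'$ over the two arcs, and hence to $z'-z$ over the others. So
\[
\sum_{a\in C}x_a\,w\,(z_a-z_a')=(y'-y)\,w\,(z-z')+\sum_{a\in C}(x_a-y_a)\,w\,(z_a-z_a').
\]
In both cases, each summand on the right is a square or zero. Summing over the classes expresses $f$ as a sum of squares.

Finally, fix a word $xwv$. It appears at most $D$ times in the role of $x_awz_a$ or $x_awz_a'$. Any other appearance comes from a class in which $x$ is $y$ or~$y'$. There are at most $D+3D$ such classes, and each yields at most three squares with a word ending in~$v$. The total is at most $D+12D$.
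\end{proof}

Next we show how to add a square to one of the $W_{i,j}$. Let $j\in[k-1]$ and $2\le i\le k-j+1$. For a $j$-word $t$ and a $(k-j)$-word $u$ disjoint from it, define
\[
[t,u]_i^{+}:=u_1\dots u_{i-1}\;t_1\dots t_j\;u_i\dots u_{k-j}.
\]
Let $[t,u]_i^{-}$ be the word obtained from this by exchanging $u_1$ and $t_1$, which are in positions $1$ and~$i$. We identify the signs $\pm$ with the integers $\pm1$.

\begin{lemma}\label{lem:switch}
Let $i,j$ be as above, let $q$ be a square of $j$-words, and let $u$ be a $(k-j)$-word. Suppose that, for each word $t$ of $q$, the set $t\cup u$ is an edge with order $[t,u]_i^{-q(t)}$. If we change each of these orders to $[t,u]_i^{q(t)}$, then $W_{i,j}$ increases by~$q$. Moreover, $W_{\ell,j}$ is unchanged for all $\ell\ne i$, except when $\ell=j=1$.
\end{lemma}

\begin{proof}
Let $t^{\pm}$ be the $j$-word starting at position $\ell$ of $[t,u]_i^{\pm}$. The change in $W_{\ell,j}$ is $\sum_t q(t)(t^+-t^-)$. If $\ell=i$, this equals $q-u_1(Rq)=q$. If $\ell>i$, or if $j=1$ and $1<\ell<i$, then $t^+=t^-$ for all~$t$. In the remaining case $j\ge2$ and $\ell<i$. The letter $t_j$ then lies in position $i+j-1>\ell+j-1$ of both $[t,u]_i^+$ and $[t,u]_i^-$. So $t^+$ and $t^-$ depend on $t$ only through $Lt$, and the sum vanishes because $Lq=0$.
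\end{proof}

\subsection{A random orientation}
For $0\le j\le k-1$, let $\eps_j:=n^{-1/5^{j+1}}$. Then $\eps_0=n^{-1/5}$, the $\eps_j$ increase with $j$, and
\begin{equation}\label{eq:eps}
\eps_{j-1}=\eps_j^5=o(\eps_j^4)\qquad\text{for all }j\in[k-1].
\end{equation}
Give each edge $e$ a uniformly random order $\sigma_0(e)$ and a random \emph{label}, with all choices independent. For $j\in[k-1]$, $2\le i\le k-j+1$ and $s\in\{+,-\}$, the label is $(j,i,s)$ with probability $\eps_j$. With the remaining probability, which is $1-o(1)$, the label is \emph{blank}. A label $(j,i,s)$ has \emph{level}~$j$, the blank label has level~$k$, and the level of an edge is that of its label. An edge labelled $(j,i,s)$ will be reordered only in round $j$, if at all, and blank edges will never be reordered.

A \emph{request} consists of a $(k-1)$-word, a position in $[k]$ and a label. A vertex $v$ \emph{meets} the request if inserting $v$ into the word, so that $v$ takes this position, gives $\sigma_0(e)$ for an edge $e$ with this label. For a $j$-word $t$, put $\mu(t):=d(t)(k-j)!/k!$.

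\begin{lemma}\label{lem:random}
With probability $1-o(1)$, the following hold for all $j\in[k-1]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{r:count} For all $i\in[k-j+1]$ and all $j$-words $t$, the coefficient of $t$ in $W_{i,j}(\sigma_0)$ is within $\eps_0n^{k-j}$ of $\mu(t)$.
\item\label{r:sparse} Every $j$-set lies in $O(\eps_{j-1}n^{k-j})$ edges of level less than~$j$.
\item\label{r:request} Given at most four requests whose words have distinct sets of letters and whose labels have level at least $j$, there are $\Omega(\eps_j^4n)$ vertices that meet all of them.
\end{enumerate}
\end{lemma}

\begin{proof}
By Hoeffding's inequality~\cite{Hoeffding}, a sum of at most $N$ independent indicator variables differs from its mean by more than $\eps_0N$ with probability at most $2\exp(-2\eps_0^2N)$. For $N\ge n$ this is at most $2\exp(-2n^{3/5})$, which allows a union bound over the polynomially many quantities in the lemma.

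In \ref{r:count} and \ref{r:sparse}, take $N=n^{k-j}$. The means are $\mu(t)$ and $O(\eps_{j-1}n^{k-j})$, respectively. In \ref{r:request}, take $N=n$. The $(k-1)$-sets $S$ underlying the requests have at least $\gamma n$ common neighbours~$v$. No such $v$ lies in any of these sets, so the edges $S\cup\{v\}$ are distinct for distinct pairs $(S,v)$. Hence the common neighbours succeed in meeting all the requests independently, each with probability at least $(\eps_j/k!)^4$. The mean is thus $\Omega(\eps_j^4n)$, and $\eps_0n=o(\eps_j^4n)$ by~\eqref{eq:eps}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Fix $\sigma_0$ and labels that satisfy Lemma~\ref{lem:random}. For $j=1,\dots,k-1$ in turn, we will turn $\sigma_{j-1}$ into a $j$-balanced orientation $\sigma_j$ by reordering only edges of level~$j$.

Suppose that we have reached $\sigma_{j-1}$. Define
\[
T:=\begin{cases}\sum_{v\in V}\frac{d(v)}{k}\,v&\text{if }j=1,\\[2pt] W_{1,j}(\sigma_{j-1})&\text{if }j\ge2,\end{cases}
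\qquad\text{and}\qquad f_i:=T-W_{i,j}(\sigma_{j-1})\quad(2\le i\le k-j+1).
\]
The coefficients are integers, since $k$ divides all vertex degrees. Moreover, each $f_i$ is null. Indeed, if $j=1$, then the coefficients of $T$ and those of $W_{i,1}$ both sum to $|E(G)|$. If $j\ge2$, then $\sigma_{j-1}$ is $(j-1)$-balanced, and so
\[
Lf_i=W_{1,j-1}-W_{i,j-1}=0\qquad\text{and}\qquad Rf_i=W_{2,j-1}-W_{i+1,j-1}=0.
\]
So far, only edges of level less than $j$ have been reordered. By \ref{r:count} and \ref{r:sparse}, the coefficient of any $j$-word $t$ in $W_{i,j}(\sigma_{j-1})$ is therefore $\mu(t)+O(\eps_{j-1}n^{k-j})$. The same holds for $T$, since $\mu(v)=d(v)/k$ for a single vertex~$v$. By Lemma~\ref{lem:squares}, each $f_i$ is thus the sum of a list $\mathcal Q_i$ of squares in which every word appears $O(\eps_{j-1}n^{k-j})$ times.

Call a $(k-j)$-word $u$ \emph{good} for $q\in\mathcal Q_i$ if, for each word $t$ of $q$, the set $t\cup u$ is an edge with label $(j,i,q(t))$ and order $[t,u]_i^{-q(t)}$ in~$\sigma_0$. There are $\Omega(\eps_j^4n^{k-j})$ good words for~$q$. To see this, choose the first $k-j-1$ letters of $u$ arbitrarily, distinct from each other and from the letters of~$q$. The conditions on the last letter then form at most four requests on distinct $(k-1)$-sets, so \ref{r:request} applies.

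Go through each list $\mathcal Q_i$ and choose a good word for every member, in such a way that members which share a word $t$ receive different good words. At each step this rules out $O(\eps_{j-1}n^{k-j})$ candidates, so by~\eqref{eq:eps} we never get stuck. No edge is involved in two of the resulting switches. Indeed, the label of an edge $t\cup u$ and its order in $\sigma_0$ determine $i$, $t$ and~$u$, and at most one member of $\mathcal Q_i$ contains $t$ and has received~$u$. All of these edges have level $j$, so they still have their original orders. We can therefore apply Lemma~\ref{lem:switch} to all the squares, one after another. Let $\sigma_j$ be the resulting orientation.

We now have $W_{i,j}(\sigma_j)=T$ for all $i\ge2$. For $j\ge2$, the switches do not change $W_{1,j}$, so it also equals~$T$. For $j=1$, the same conclusion follows from $\sum_{i=1}^kW_{i,1}(\sigma_1)=\sum_v d(v)\,v=kT$. Hence $\sigma_j$ is $j$-balanced, which completes round~$j$.

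Let $\sigma:=\sigma_{k-1}$. Let $B$ be the digraph on the set of all $(k-1)$-words that has an arc from $L\sigma(e)$ to $R\sigma(e)$ for each edge~$e$. The outdegree and the indegree of a word are its coefficients in $W_{1,k-1}(\sigma)$ and $W_{2,k-1}(\sigma)$, so they are equal.

To see that $B$ is weakly connected, let $x$ and $y$ be disjoint $(k-1)$-words. Choose $z_1,\dots,z_{k-1}\notin x\cup y$ in turn so that, for each $r\in[k-1]$, both
\[
x_r\dots x_{k-1}z_1\dots z_r\qquad\text{and}\qquad y_r\dots y_{k-1}z_1\dots z_r
\]
are orders of blank edges in~$\sigma_0$. This is possible by \ref{r:request}, as $z_r$ has to meet two requests on distinct sets. Blank edges have kept their orders, so $B$ contains directed walks from both $x$ and $y$ to $z_1\dots z_{k-1}$. Since any two $(k-1)$-words are disjoint from some third one, $B$ is weakly connected.

It follows that $B$ has a directed Euler tour. List the first letters of the words that it visits. In this cyclic sequence, the blocks of $k$ consecutive terms are precisely the words $\sigma(e)$, each occurring once. So it is a tight Euler tour of~$G$. \qed

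\medskip

The variant for Euler trails noted in~\cite{GJKO} also follows. Suppose that $G$ is large and $(1/2,\max\{k,4\},p)$-typical. Let $v_1,\dots,v_{k-1},w_1,\dots,w_{k-1}$ be distinct vertices with $d(v_i)\equiv d(w_i)\equiv i\pmod k$ for all $i$, and suppose that all other degrees are divisible by~$k$. By typicality, there is a tight path $v_1\dots v_{k-1}uw_{k-1}\dots w_1$. Deleting its $k$ edges leaves a $k$-graph to which Theorem~\ref{thm:main} applies, and the tour constructed above passes through every $(k-1)$-word. Traversing this tour from $v_1\dots v_{k-1}$ and then following the path gives a tight Euler trail of~$G$.

\end{document}
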